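\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{Classification of Zariski dense random matrices\\ up to topological conjugacy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We determine when the i.i.d.\ products of two random matrices generate topologically conjugate random dynamical systems on $\R^d$, assuming Zariski density and a finite exponential moment, but not hyperbolicity. Saddles are classified by the signs of the eigenvalues of finite products. When a Lyapunov exponent vanishes, topological conjugacy is the same as conjugacy by a constant matrix.
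\end{abstract}

\section{Introduction}

A classical problem asks when two invertible matrices are conjugate by a homeomorphism of $\R^d$. Hyperbolic matrices fall into just $4d$ classes \cite{Rob72}. Eigenvalues of modulus one make the problem much harder \cite{KR73}, and topologically conjugate orthogonal matrices need not be linearly conjugate \cite{CS81}. Here we ask the same question for two \emph{random} matrices $(A_\alpha)$ and $(B_\alpha)$ driven by the same noise. The matrices are iterated independently, and the conjugating homeomorphism may depend measurably on the whole history and future of the noise.

The main earlier result is due to Cong \cite{Con96}; see also \cite{Con97,CO97}. Over any ergodic base, two hyperbolic linear cocycles are topologically conjugate exactly when their stable bundles have equal dimension and cohomologous orientation cocycles, and the same holds for their unstable bundles. This reduces the hyperbolic case to two measurable cohomological equations. It does not say for which matrices these equations can be solved, and it excludes zero exponents. For i.i.d.\ circle homeomorphisms, a classification was obtained by Doan, Lamb, Newman and Rasmussen \cite{DLNR17}. We use two of their techniques: showing that a transfer function depends only on the past or only on the future, and extracting a deterministic homeomorphism from the joint law of such objects. Signs of dominant eigenvalues were studied by Benoist \cite{Ben00} in connection with invariant convex cones.

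In this paper we give a complete classification of Zariski dense random matrices with a finite exponential moment, in every dimension $d\ge2$. For saddles, we solve Cong's equations by an algebraic criterion. This criterion is very restrictive: if $d\geq3$ and the limit sets are full, it determines the matrices up to a change of basis, scalar factors and duality. We also settle the non-hyperbolic case, for which we know of no earlier classification. We do not treat non-hyperbolic random matrices that are not Zariski dense; these include the deterministic problem.

Section~2 contains the definitions, the main result (Theorem~\ref{MAIN}), two complements to it, and examples. Section~3 collects the tools, and in particular identifies the bundles and cocycles that a conjugacy must preserve. The proofs of the theorems are in Section~4.

\section{Results and examples}

\subsection{Random matrices}

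Fix $d\ge2$ and a probability space $(\Delta,\nu)$. Let $(\Omega,\Prob)=(\Delta^\Z,\nu^{\otimes\Z})$, with points $\omega=(\alpha_i)_{i\in\Z}$ and left shift $\theta$. For $g\in\GL_d(\R)$ put $N(g)=\max(\|g\|,\|g^{-1}\|)$.

\begin{defi}
A \emph{random matrix} is a measurable family $A=(A_\alpha)_{\alpha\in\Delta}$ in $\GL_d(\R)$ with $\int\log N(A_\alpha)\,d\nu<\infty$. It has a \emph{finite exponential moment} if $\int N(A_\alpha)^\delta\,d\nu<\infty$ for some $\delta>0$. It is \emph{Zariski dense} if the support of its law generates a subgroup with Zariski dense image in $\PGL_d$.
\end{defi}

We write $A^n_\omega=A_{\alpha_{n-1}}\cdots A_{\alpha_0}$ and $A^{-n}_\omega=(A^n_{\theta^{-n}\omega})^{-1}$ for $n\geq0$. The multiplicative ergodic theorem \cite{Arn98} gives Lyapunov exponents $\lambda_1\ge\dots\ge\lambda_d$ and an invariant splitting
\[ \R^d=E^u_A(\omega)\oplus E^c_A(\omega)\oplus E^s_A(\omega) \]
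corresponding to the positive, zero and negative exponents. The \emph{index} of $A$ is $\dim E^u_A$. We call $A$ \emph{hyperbolic} if $E^c_A=0$, and a \emph{saddle} if moreover its index is neither $0$ nor $d$. A saddle of index $k$ has \emph{full limit sets} if the laws of $E^u_A$ and $E^s_A$ have full support in the Grassmannians $\Gr_k$ and $\Gr_{d-k}$. This holds, for instance, if the support of the law of $A$ contains a neighbourhood of the identity.

\begin{defi}
Let $g\in\GL_d(\R)$ have eigenvalues $\mu_1,\dots,\mu_d$, ordered by decreasing modulus. We call $g$ \emph{$k$-proximal} if $|\mu_k|>|\mu_{k+1}|$. In that case $\mu_1\cdots\mu_k$ is the simple dominant eigenvalue of $\Lambda^kg$, hence real, and we denote its sign by $\varepsilon_k(g)$.
\end{defi}

\subsection{Main result}

Two random matrices $A$ and $B$ are \emph{topologically conjugate} if there are homeomorphisms $h_\omega$ of $\R^d$, with $\omega\mapsto h_\omega(x)$ measurable for each $x$, such that
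\[ h_{\theta\omega}\circ A_{\alpha_0}=B_{\alpha_0}\circ h_\omega\qquad\text{for $\Prob$-almost all }\omega. \]
Let $\Gamma\subset\GL_d(\R)\times\GL_d(\R)$ be the semigroup generated by the support of the law of $(A_\alpha,B_\alpha)$.

\begin{thm}\label{MAIN}
Let $A$ and $B$ be Zariski dense random matrices with finite exponential moments. They are topologically conjugate if and only if one of the following holds:
\begin{enumerate}[\indent(a)]
\item they are hyperbolic of the same index $k\in\{0,d\}$, and $\det A_\alpha\det B_\alpha>0$ almost surely;
\item they are saddles of the same index $k$, $\det A_\alpha\det B_\alpha>0$ almost surely, and $\varepsilon_k(g)=\varepsilon_k(g')$ for all $(g,g')\in\Gamma$ such that $g$ and $g'$ are $k$-proximal;
\item neither is hyperbolic, and there is $C\in\GL_d(\R)$ with $B_\alpha=CA_\alpha C^{-1}$ almost surely.
\end{enumerate}
\end{thm}

The exponential moment is used only when a zero exponent is present. When the limit sets are full, condition~(b) can be solved explicitly. We write $g^*$ for the inverse transpose of $g$.

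\begin{thm}\label{RIGID}
Let $d\ge3$, and let $A$ and $B$ be Zariski dense saddles of index $k$ with full limit sets. They are topologically conjugate if and only if there are $C\in\GL_d(\R)$ and a measurable $t\colon\Delta\to\R\setminus\{0\}$ for which one of the following holds:
\begin{enumerate}[\indent(i)]
\item almost surely $B_\alpha=t(\alpha)\,CA_\alpha C^{-1}$, $t(\alpha)^k>0$ and $t(\alpha)^{d-k}>0$;
\item $d=2k$, and almost surely $B_\alpha=t(\alpha)\,CA_\alpha^*C^{-1}$ and $t(\alpha)^k\det A_\alpha>0$.
\end{enumerate}
\end{thm}

For hyperbolic matrices there is also a complete invariant that needs no density assumption. We identify $\Lambda^d\R^d$ with $\R$, and let matrices act on exterior powers without changing notation. For a saddle $A$ of index $k$, let $\xi_A(\omega)$ and $\eta_A(\omega)$ be unit vectors spanning $\Lambda^kE_A^u(\omega)$ and $\Lambda^{d-k}E^s_A(\omega)$. Set
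\[ \sigma_A(\omega)=\sgn\Big[\big(\xi_A(\omega)\wedge\eta_A(\theta\omega)\big)\big(A_{\alpha_0}\xi_A(\omega)\wedge\eta_A(\theta\omega)\big)\Big]. \]
This does not depend on the choice of unit vectors. It records whether inserting one matrix between an independent past and future changes the relative orientation of $E^u_A$ and $E^s_A$.

\begin{thm}\label{HYP}
Two hyperbolic random matrices $A$ and $B$ are topologically conjugate if and only if they have the same index, $\det A_\alpha\det B_\alpha>0$ almost surely, and, in case they are saddles, $\sigma_A=\sigma_B$ almost surely.
\end{thm}

\subsection{Examples}

\begin{ex}
Let $d\ge3$, let $\alpha$ be a $d\times d$ matrix of independent standard Gaussians, and put $A^M_\alpha=M\alpha$ for $M\in\GL_d(\R)$. These random matrices satisfy the hypotheses of Theorem~\ref{MAIN}, and suitable scalar multiples of each are saddles, with full limit sets. \emph{If $A^M$ and $A^{M'}$ are topologically conjugate saddles, then $M'$ is a scalar multiple of $M$.} Indeed, the identity in Theorem~\ref{RIGID} extends by continuity, in $\PGL_d(\R)$, to all invertible $\alpha$, and we may take $\alpha=M^{-1}$. So this family contains a continuum of classes of saddles.
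\end{ex}

\begin{ex}
Consider Zariski dense saddles of index $k$ whose determinants and $k\times k$ minors are almost surely positive. By the Perron--Frobenius theorem, $\varepsilon_k=1$ on all their $k$-proximal products. So any two of them are topologically conjugate, and Theorem~\ref{RIGID} fails without the assumption on limit sets.
\end{ex}

\begin{ex}
Let $\nu$ be uniform on a finite symmetric generating set $\Delta$ of a closed surface group of genus at least $2$. Let $(\rho_s)$ be a continuous path of discrete faithful representations into $\mathrm{SL}_2(\R)$. Each $(\rho_s(\alpha))_{\alpha\in\Delta}$ is a Zariski dense saddle with full limit sets. The trace of a non-trivial element stays outside $[-2,2]$ along the path, so its sign is constant. Hence all these saddles are topologically conjugate, and Theorem~\ref{RIGID} fails for $d=2$. Their actions on the circle of directions have a symmetry of order two, and are covered by the classification in \cite{DLNR17}.
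\end{ex}

\section{Preparations for the proof of the main result}

\subsection{Preliminaries}\label{prelim}

Let $\F_-$ and $\F_+$ be the completed $\sigma$-algebras generated by $(\alpha_i)_{i<0}$ and $(\alpha_i)_{i\ge0}$. They are independent. The bundle $E^u_A$ is $\F_-$-measurable and $E^s_A$ is $\F_+$-measurable, and we choose $\xi_A$ and $\eta_A$ with the same measurability. By independence and stationarity, $(\xi_A(\omega),\eta_A(\theta\omega))$ has the same law as $(\xi_A(\omega),\eta_A(\omega))$. In particular $\sigma_A\ne0$ almost surely.

If $A$ is Zariski dense, its exponents are distinct \cite{GM89}, so $\dim E^c_A\le1$. It also acts strongly irreducibly on each exterior power. Stationary measures of strongly irreducible actions give no mass to proper projective subspaces \cite[Chapter~III]{BL85}. For a Zariski dense saddle this gives:
\begin{equation}\label{proper}
\text{the laws of $\xi_A$ and $\eta_A$ give zero mass to every linear hyperplane.}
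\end{equation}

Suppose that $A$ and $B$ are both Zariski dense, and let $\mathbf S$ be the Zariski closure of the image of $\Gamma$ in $\PGL_d\times\PGL_d$. It is a group that projects onto both simple factors. By Goursat's lemma it is the whole product or the graph of an automorphism. So one of the following holds, for some $C\in\GL_d(\R)$ and scalars $t(\alpha)$:
\begin{enumerate}[\indent(G1)]
\item $\mathbf S=\PGL_d\times\PGL_d$;
\item $B_\alpha=t(\alpha)CA_\alpha C^{-1}$ almost surely;
\item $d\ge3$ and $B_\alpha=t(\alpha)CA_\alpha^*C^{-1}$ almost surely.
\end{enumerate}
In each case $\mathbf S$ is connected and semisimple. Let $\R^d_0$ be the space of vectors whose coordinates sum to zero, and put, in the respective cases,
\[ \mathfrak a=\R^d_0\times\R^d_0,\qquad \mathfrak a=\{(x,x):x\in\R^d_0\},\qquad \mathfrak a=\{(x,(-x_d,\dots,-x_1)):x\in\R^d_0\}. \]
Let $\kappa(g)\in\R^d$ be the vector of logarithms of the singular values of $g$, in decreasing order.

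\begin{prop}\label{clt}
Let $A$ and $B$ be Zariski dense with finite exponential moments, and let $\lambda^A,\lambda^B\in\R^d$ be their vectors of exponents. Then $n^{-1/2}\big(\kappa(A^n_\omega)-n\lambda^A,\,\kappa(B^n_\omega)-n\lambda^B\big)$ converges in law to a centred Gaussian whose support contains $\mathfrak a$.
\end{prop}

\begin{proof}
We use the following theorem \cite[chapter ``Limit laws for products of random matrices'']{BQ16}. For a Zariski dense random walk with finite exponential moment on a connected real reductive group, the Cartan projection satisfies the central limit theorem, and the support of the limit contains the Cartan subspace of the derived group.

Apply this to the walk with steps $([A_\alpha],[B_\alpha],|\det A_\alpha|,|\det B_\alpha|)$. The Zariski closure $\mathbf T$ of the group generated by the last two coordinates is a split torus, since these coordinates are positive. As $\mathbf S$ is perfect, the walk is Zariski dense in $\mathbf S\times\mathbf T$. Up to a bounded error, $(\kappa(A^n_\omega),\kappa(B^n_\omega))$ is a linear image of its Cartan projection, and the Cartan subspace of $\mathbf S$ is mapped onto $\mathfrak a$.
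\end{proof}

When $\dim E^c_A=1$, put $S^A_n(\omega)=\log\|A^n_\omega|_{E^c_A(\omega)}\|$ for $n\in\Z$.

\begin{lemma}\label{centre}
Let $A$ be Zariski dense with a finite exponential moment, and suppose that $\lambda_j=0$.
\begin{enumerate}[\indent(A)]
\item The sequence $(S^A_n-\kappa_j(A^n_\omega))_{n\ge0}$ is tight, and $S_n^A/\sqrt n$ converges in law to a centred Gaussian of positive variance.
\item There is no set of positive measure on which $S^A_n$ or $S^A_{-n}$ tends to $+\infty$ or to $-\infty$ in probability as $n\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(A) Let the columns of $P(\omega)$ be unit vectors along the Oseledets lines. Then $P(\theta^n\omega)^{-1}A^n_\omega P(\omega)$ is diagonal, and its $j$-th entry has modulus $e^{S_n^A}$. With probability tending to one, its diagonal entries are in decreasing order of modulus. The law of $P(\theta^n\omega)$ does not depend on $n$, so tightness follows. Now apply Proposition~\ref{clt} with $B=A$, noting that $x_j$ does not vanish identically on $\R^d_0$.

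(B) We have $S^A_{n+1}=S^A_1+S^A_n\circ\theta$. So if $S_n^A$ diverges in this way on $Z$, it does so on every $\theta^{-m}Z$, and hence on $\Omega$ by ergodicity. This contradicts (A). The same argument applies to $S^A_{-n}$, which has the law of $-S^A_n$.
\end{proof}

\subsection{Coboundaries over the Bernoulli shift}

A measurable function $c\colon\Omega\to\{\pm1\}$ is a \emph{coboundary} if $c=u\cdot(u\circ\theta)$ almost surely for some measurable $u\colon\Omega\to\{\pm1\}$. Two such functions are \emph{cohomologous} if their product is a coboundary. A version of the next lemma appears in \cite[Section~4]{DLNR17}; we give a martingale proof.

\begin{lemma}\label{pastfuture}
Suppose that $c=u\cdot(u\circ\theta)$.
\begin{enumerate}[\indent(A)]
\item If $c$ depends only on $(\alpha_i)_{i\le0}$, then $u$ is $\F_-$-measurable.
\item If $c$ depends only on $(\alpha_i)_{i\ge0}$, then $u$ is $\F_+$-measurable.
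\item If $c$ depends only on $\alpha_0$, then $u$ is constant and $c=1$ almost surely.
\end{enumerate}
\end{lemma}

\begin{proof}
(A) For $m\ge0$ let $u_m=\mathbb E[u\mid\alpha_i,\ i<m]$. Then
\[ u_m\circ\theta=\mathbb E[cu\mid\alpha_i,\ i<m+1]=c\,u_{m+1}. \]
So $\|u_m\|_2$ does not depend on $m$. Since $u_m\to u$ in $L^2$, the orthogonal projection $u_0$ of $u$ has the same norm as $u$. Hence $u=u_0$.

(B) Put $u^m=\mathbb E[u\mid\alpha_i,\ i\ge-m]$. Then $u^m\circ\theta=c\,u^{m-1}$ for $m\ge1$, and we conclude as before.

(C) By (A) and (B), $u$ is independent of itself.
\end{proof}

\subsection{Invariant bundles and their orientations}

Give an invariant bundle $E$ of $A$ a measurable orientation. Its \emph{orientation cocycle} is $+1$ or $-1$ according to whether $A_{\alpha_0}\colon E(\omega)\to E(\theta\omega)$ preserves or reverses orientation; for the zero bundle it is $+1$. Changing the orientation multiplies this function by a coboundary.

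\begin{lemma}\label{bundles}
Suppose that each of $A$ and $B$ is either hyperbolic, or Zariski dense with a finite exponential moment. Let $(h_\omega)$ be a topological conjugacy from $A$ to $B$. For $\bullet\in\{u,c,s\}$ we have $h_\omega(E^\bullet_A(\omega))=E^\bullet_B(\omega)$ almost surely. These two bundles have the same dimension and cohomologous orientation cocycles.
\end{lemma}

\begin{proof}
We first show that $v(\omega):=h_\omega(0)$ vanishes. The law of $B^n_\omega v(\omega)=v(\theta^n\omega)$ does not depend on $n\in\Z$. Letting $n\to\pm\infty$ shows that $v$ has no unstable or stable component. The set $\{v\ne0\}$ is invariant. If it had full measure, then $S^B_n=\log|v\circ\theta^n|-\log|v|$ would be tight, contrary to Lemma~\ref{centre}(A).

Now let $v\colon\Omega\to\R^d$ be any measurable function. Where $v$ has a non-zero unstable component, $|A^n_\omega v|\to\infty$ almost surely. Elsewhere $|A^n_\omega v|=|v^c|e^{S^A_n}+o(1)$, where $v^c$ is the central component; the first term is absent if $A$ is hyperbolic. By Lemma~\ref{centre}(B):
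\begin{itemize}
\item $v\in E^s_A$ almost surely if and only if $A^n_\omega v\to0$ in probability;
\item $v\in E^s_A\oplus E^c_A$ almost surely if and only if there is no set of positive measure on which $|A^n_\omega v|\to\infty$ in probability.
\end{itemize}
The same holds for $B$.

For $R>0$, the positive finite random variables $\inf\{|x|:|h_\omega(x)|>R\}$ and $\sup\{|x|:|h_\omega(x)|<R\}$ keep the same law when $\omega$ is replaced by $\theta^n\omega$. So applying $h_{\theta^n\omega}$ preserves convergence in probability to $0$ or to $\infty$ on any given set, and likewise for $h_{\theta^n\omega}^{-1}$. Since $B^n_\omega h_\omega(v)=h_{\theta^n\omega}(A^n_\omega v)$, each of the two properties above holds for $v$ exactly when its analogue holds for $h_\omega(v)$.

Apply this to countably many sections that are dense in the fibres, and use the continuity of $h_\omega$ and $h_\omega^{-1}$. We find that $h_\omega$ identifies the bundles $E^s$, and also the bundles $E^s\oplus E^c$. Reversing time gives the same for $E^u$ and $E^u\oplus E^c$, and taking intersections gives it for $E^c$. The dimensions agree by invariance of domain. Finally, if $u(\omega)$ is the degree of $h_\omega\colon E^\bullet_A(\omega)\to E^\bullet_B(\omega)$, the product of the two orientation cocycles is $u\cdot(u\circ\theta)$.
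\end{proof}

\subsection{Conjugacy of hyperbolic cocycles}

The following is Cong's theorem \cite{Con96}. We include a short proof for completeness.

\begin{prop}\label{cong}
Two hyperbolic random matrices are topologically conjugate if and only if they have the same index, their unstable orientation cocycles are cohomologous, and their stable orientation cocycles are cohomologous.
\end{prop}

\begin{proof}
Necessity is Lemma~\ref{bundles}. For sufficiency we conjugate the stable parts. The unstable parts are treated in the same way with time reversed, and we then take the product of the two conjugacies.

Choose $\rho<1$ with $\log\rho$ larger than every negative exponent of $A$ and $B$. In the inner product $\sum_{n\ge0}\rho^{-2n}\langle A^n_\omega x,A^n_\omega y\rangle$ on $E^s_A(\omega)$, the map $A_{\alpha_0}$ has norm at most $\rho$, and similarly for $B$. Orient the bundles so that the two orientation cocycles are equal, and choose measurable positively oriented orthonormal frames. We obtain measurable maps $M,M'\colon\Omega\to\GL_m(\R)$, where $m=\dim E^s_A$, of norm at most $\rho$ and with $\det M\det M'>0$.

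Let $K$ be the closed unit ball and put $K_n(\omega)=M^n_{\theta^{-n}\omega}K$ for $n\in\Z$. Then $K_{n+1}\subset\operatorname{int}K_n$. These sets shrink to $\{0\}$ as $n\to\infty$ and exhaust $\R^m$ as $n\to-\infty$. Parametrise the shell $K_0\setminus\operatorname{int}K_1$ by $(s,v)\in[0,1]\times\mathbb S^{m-1}$, affinely along each ray $\R_+v$, with $s=0$ on the unit sphere. Do the same for $M'$.

Choose measurably a path $Q_s(\omega)$ in $\GL_m(\R)$ from the identity to $(M'M^{-1})(\theta^{-1}\omega)$; the polar decomposition and a Borel logarithm on $\mathrm{SO}(m)$ give one. Define $h_\omega$ between the two shells by $(s,v)\mapsto(s,Q_sv/|Q_sv|)$. It is the identity on the outer boundary and equals $(M'M^{-1})(\theta^{-1}\omega)$ on the inner boundary. Therefore the formulas
\[ h_\omega=M'^{\,n}_{\theta^{-n}\omega}\circ h_{\theta^{-n}\omega}\circ(M^n_{\theta^{-n}\omega})^{-1}\quad\text{on }K_n(\omega)\setminus\operatorname{int}K_{n+1}(\omega) \]
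agree on common boundaries. Together with $h_\omega(0)=0$, they define a homeomorphism carrying each $K_n(\omega)$ onto its counterpart for $M'$. By construction $h_{\theta\omega}\circ M(\omega)=M'(\omega)\circ h_\omega$.
\end{proof}

\section{Proof of main results}

We treat the hyperbolic case first, then rigidity, and finally the case of a zero exponent.

\subsection{Hyperbolic case: proof of Theorem~\ref{HYP}}

If the index is $0$ or $d$, the only non-zero bundle is $\R^d$, with orientation cocycle $\sgn\det A_{\alpha_0}$. The theorem then follows from Proposition~\ref{cong} and Lemma~\ref{pastfuture}(C).

For a saddle $A$, define non-zero real functions $a_A$, $b_A$ and $p_A$ by
\[ A_{\alpha_0}\xi_A=a_A\cdot(\xi_A\circ\theta),\qquad A_{\alpha_0}\eta_A=b_A\cdot(\eta_A\circ\theta),\qquad p_A=\xi_A\wedge\eta_A. \]
The orientation cocycles of $E^u_A$ and $E^s_A$ are $\sgn a_A$ and $\sgn b_A$. The function $a_A$ depends only on $(\alpha_i)_{i\le0}$, and $b_A$ depends only on $(\alpha_i)_{i\ge0}$. Moreover
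\begin{equation}\label{det}
a_A\,b_A\cdot(p_A\circ\theta)=\det A_{\alpha_0}\cdot p_A.
\end{equation}

\begin{lemma}\label{normal}
Let $A$ and $B$ be topologically conjugate saddles. Then $\det A_\alpha\det B_\alpha>0$ almost surely. Moreover, we can choose $\xi_B$ to be $\F_-$-measurable and $\eta_B$ to be $\F_+$-measurable in such a way that, almost surely,
\[ a_Aa_B>0,\qquad b_Ab_B>0,\qquad p_Ap_B>0. \]
\end{lemma}

\begin{proof}
By Proposition~\ref{cong}, $\sgn(a_Aa_B)=u\cdot(u\circ\theta)$ and $\sgn(b_Ab_B)=w\cdot(w\circ\theta)$ for some $u$ and $w$. By Lemma~\ref{pastfuture}, $u$ is $\F_-$-measurable and $w$ is $\F_+$-measurable. Replacing $\xi_B$ by $u\xi_B$ and $\eta_B$ by $w\eta_B$ gives the first two inequalities.

With $z=\sgn(p_Ap_B)$, equation~\eqref{det} now yields $\sgn(\det A_{\alpha_0}\det B_{\alpha_0})=z\cdot(z\circ\theta)$. By Lemma~\ref{pastfuture}(C), the determinants have the same sign and $z$ is constant. Replace $\xi_B$ by $z\xi_B$.
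\end{proof}

For a sequence $\tau=(\tau_i)_{i\ge0}$, write $\eta_A(\tau)$ for the value of $\eta_A$ on a noise sequence with future $\tau$, and put
\[ r_\tau(\omega)=\sgn\big[(\xi_A(\omega)\wedge\eta_A(\tau))\,(\xi_B(\omega)\wedge\eta_B(\tau))\big]. \]
For two saddles of the same index, the definitions give
\begin{equation}\label{sigma}
\sigma_A(\omega)\sigma_B(\omega)=\sgn(a_Aa_B)(\omega)\;r_\tau(\omega)\,r_\tau(\theta\omega),\qquad\text{where }\tau=(\alpha_{i+1})_{i\ge0}.
\end{equation}
For fixed $\tau$, the right-hand side depends only on $(\alpha_i)_{i\le0}$.

Suppose that $A$ and $B$ are conjugate, and normalise as in Lemma~\ref{normal}. Since the past and future are independent, $p_Ap_B>0$ implies that $r_\tau=1$ almost surely for almost every $\tau$. So \eqref{sigma} gives $\sigma_A=\sigma_B$.

Conversely, suppose that $\sigma_A=\sigma_B$ and that the determinants have the same sign. By Fubini's theorem there is a fixed $\tau$ for which the right-hand side of \eqref{sigma} equals $1$ almost surely. Thus $\sgn(a_Aa_B)$ is a coboundary, and by \eqref{det} so is $\sgn(b_Ab_B)$. Proposition~\ref{cong} completes the proof. \qed

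\subsection{Hyperbolic case: signs of eigenvalues}

Let $A$ and $B$ be conjugate saddles of index $k$, normalised as in Lemma~\ref{normal}. Let $\mathcal X$ be the union of the supports of the laws of $(\xi_A,\xi_B)$ and $(-\xi_A,-\xi_B)$. Define $\mathcal Y$ in the same way from $(\eta_A,\eta_B)$. By independence of the past and future, $p_Ap_B>0$ gives
\begin{equation}\label{positive}
(x\wedge y)(x'\wedge y')\ge0\qquad\text{for all }(x,x')\in\mathcal X,\ (y,y')\in\mathcal Y.
\end{equation}
Since $a_Aa_B>0$ and $\alpha_0$ is independent of $\F_-$, we also have
\begin{equation}\label{invariant}
\big(gx/|gx|,\ g'x'/|g'x'|\big)\in\mathcal X\qquad\text{for all }(x,x')\in\mathcal X,\ (g,g')\in\Gamma.
\end{equation}

\begin{prop}\label{signs}
Zariski dense saddles $A$ and $B$ are topologically conjugate if and only if they satisfy condition~(b) of Theorem~\ref{MAIN}.
\end{prop}

\begin{proof}
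Suppose that they are conjugate. The index and determinant conditions follow from Theorem~\ref{HYP}. Let $(g,g')\in\Gamma$ with $g$ and $g'$ both $k$-proximal, and let $\mu$ and $\mu'$ be their dominant eigenvalues on $\Lambda^k\R^d$. There are non-zero vectors $e,e'$ and non-zero linear forms $f,f'$ such that
\[ \mu^{-n}g^nx\to f(x)e,\qquad \mu'^{-n}g'^nx'\to f'(x')e'. \]
By \eqref{proper}, we can choose $(x,x')\in\mathcal X$ and $(y,y')\in\mathcal Y$ such that $f(x)$, $f'(x')$, $e\wedge y$ and $e'\wedge y'$ are all non-zero. Then $(g^nx\wedge y)(g'^nx'\wedge y')$ is asymptotic to a non-zero multiple of $(\mu\mu')^n$. By \eqref{positive} and \eqref{invariant} it is non-negative for every $n$. Hence $\mu\mu'>0$.

Conversely, assume (b). By Theorem~\ref{HYP} it suffices to prove that $\sigma_A=\sigma_B$. Fix a typical $\omega$, and write $\xi=\xi_A(\omega)$ and $\eta=\eta_A(\theta\omega)$.

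Since $\lambda_k>\lambda_{k+1}$, vectors in the hyperplane $\{x:x\wedge\eta=0\}$ grow exponentially more slowly under $\Lambda^kA^n_{\theta\omega}$ than the norm of this operator. So every limit point of the normalised operators $\Lambda^kA^n_{\theta\omega}$ has the form $x\mapsto(x\wedge\eta)v$ with $v\ne0$. Now apply the same statement to $\Lambda^{d-k}A^{-n}_\omega$, and use the identity $gx\wedge y=\det g\cdot(x\wedge g^{-1}y)$. This shows that every limit point of the normalised operators $\Lambda^kA^n_{\theta^{-n}\omega}$ has the form $x\mapsto f(x)\xi$ with $f\neq0$.

Pass to a subsequence along which both sequences converge, as well as the two corresponding sequences for $B$, whose limits give $v'$ and $f'$. By irreducibility of $\Lambda^k\R^d$, each of the conditions $f(mv)\ne0$ and $f'(m'v')\ne0$ on $(m,m')$ defines a non-empty Zariski open subset of the connected group $\mathbf S$. Hence some $(m,m')\in\Gamma$ satisfies both. Put
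\[ g_n=A^n_{\theta^{-n}\omega}\,m\,A^n_{\theta\omega},\qquad g_n'=B^n_{\theta^{-n}\omega}\,m'\,B^n_{\theta\omega}. \]
Then $(g_n,g'_n)$ and $(A_{\alpha_0}g_n,B_{\alpha_0}g'_n)$ belong to $\Gamma$.

Along the subsequence, positive multiples of $\Lambda^kg_n$ converge to the rank-one operator $x\mapsto f(mv)(x\wedge\eta)\xi$. Its only non-zero eigenvalue is $f(mv)(\xi\wedge\eta)$, which is simple. After multiplication by $A_{\alpha_0}$, this eigenvalue becomes $f(mv)(A_{\alpha_0}\xi\wedge\eta)$, which is also non-zero. So for large $n$ in the subsequence, $g_n$ and $A_{\alpha_0}g_n$ are $k$-proximal and
\[ \varepsilon_k(g_n)\,\varepsilon_k(A_{\alpha_0}g_n)=\sigma_A(\omega). \]
The same holds for $B$, and (b) gives $\sigma_A(\omega)=\sigma_B(\omega)$.
\end{proof}

\subsection{Rigidity: proof of Theorem~\ref{RIGID}}

Let $A$ and $B$ be as in the theorem, and suppose that they are conjugate. Write $\widetilde{\Gr}_k$ for the set of decomposable unit $k$-vectors, and say that two subspaces \emph{meet} if their intersection is non-zero.

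If $x\in\widetilde{\Gr}_k$ and $y\in\widetilde{\Gr}_{d-k}$ satisfy $x\wedge y=0$, then $x\wedge\cdot$ takes both signs in every neighbourhood of $y$. Indeed, up to a fixed non-zero factor, it is the determinant of a basis of $y$ projected to the quotient of $\R^d$ by the subspace $x$.

\begin{lemma}\label{graph}
The sets $\mathcal X$ and $\mathcal Y$ are graphs of homeomorphisms. These induce bijections $\phi$ of $\Gr_k$ and $\psi$ of $\Gr_{d-k}$ such that $X$ meets $Y$ if and only if $\phi(X)$ meets $\psi(Y)$.
\end{lemma}

\begin{proof}
Both projections of each set are surjective, because the limit sets are full. Suppose that $(x,x_1')$ and $(x,x_2')$ lie in $\mathcal X$, with $x_1'\ne x_2'$. Consider the open set
\[ O=\{y'\in\widetilde{\Gr}_{d-k}:(x_1'\wedge y')(x_2'\wedge y')<0\}, \]
which satisfies $O=-O$. It is non-empty. This is clear if $x_2'=-x_1'$; otherwise, perturb a subspace that meets $x'_1$ but not $x'_2$. Hence $\Prob(\eta_B\in O)>0$. On this event, \eqref{positive} forces $x\wedge\eta_A=0$, contrary to \eqref{proper}.

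Exchanging the roles of $A$ and $B$, and of $\xi$ and $\eta$, shows that all four projections are injective. By compactness, $\mathcal X$ and $\mathcal Y$ are graphs of homeomorphisms. These are odd, so they descend to the Grassmannians.

Finally, let $(x,x')\in\mathcal X$ and $(y,y')\in\mathcal Y$. If exactly one of $x\wedge y$ and $x'\wedge y'$ vanished, a small perturbation of $(y,y')$ within $\mathcal Y$ would contradict \eqref{positive}.
\end{proof}

Distinct $X_1,X_2\in\Gr_k$ are \emph{adjacent} if $\dim(X_1+X_2)=k+1$. Their \emph{pencil} is then the set of $k$-planes lying between $X_1\cap X_2$ and $X_1+X_2$. For any distinct $X_1,X_2$, let $[X_1,X_2]$ be the set of $k$-planes that meet every $(d-k)$-plane meeting both $X_1$ and $X_2$. The following description of adjacency is of a standard kind; compare \cite{BH05}.

\begin{lemma}\label{pencil}
If $X_1$ and $X_2$ are adjacent, then $[X_1,X_2]$ is their pencil. Otherwise $[X_1,X_2]=\{X_1,X_2\}$.
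\end{lemma}

\begin{proof}
The $k$-vector of a member of the pencil is a linear combination of those of $X_1$ and $X_2$. So the pencil is contained in $[X_1,X_2]$.

Now let $X_3\in[X_1,X_2]\setminus\{X_1,X_2\}$. For non-zero $v_i\in X_i$, the span of $v_1$ and $v_2$ meets $X_3$; otherwise it would extend to a complement of $X_3$ meeting both $X_1$ and $X_2$. Taking $v_1=v_2$ gives $X_1\cap X_2\subset X_3$. Fixing $v_1\in X_1\setminus X_3$ gives $X_2\subset H:=X_3+\R v_1$. For $v_2\in X_2\setminus X_3$ we then have $H=X_3+\R v_2$, and the symmetric argument gives $X_1\subset H$. As $\dim H=k+1$, the planes $X_1$ and $X_2$ are adjacent and $X_3$ lies in their pencil.
\end{proof}

By these two lemmas, $\phi$ and $\phi^{-1}$ preserve adjacency and pencils. If $k\in\{1,d-1\}$, the fundamental theorem of projective geometry applies, because $d\ge3$. It shows that $\phi(X)=CX$ for some $C\in\GL_d(\R)$. If $2\le k\le d-2$, we use Chow's theorem \cite{Cho49}: a bijection of $\Gr_k$ preserving adjacency in both directions has the form $X\mapsto CX$ or, when $d=2k$, the form $X\mapsto CX^\perp$.

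By \eqref{invariant}, $\phi(gX)=g'\phi(X)$ for all $(g,g')\in\Gamma$. Only scalar matrices act trivially on $\Gr_k$. So $B$ is given by one of the two formulas in Theorem~\ref{RIGID}, for some scalars $t(\alpha)$.

It remains to decide when such a formula gives a conjugacy between saddles of index $k$.
\begin{itemize}
\item Suppose that $B_\alpha=t(\alpha)CA_\alpha C^{-1}$. Then $E^u_B=CE^u_A$ and $E^s_B=CE^s_A$. The orientation cocycles of $B$ are those of $A$ multiplied by $\sgn t(\alpha_0)^k$ and $\sgn t(\alpha_0)^{d-k}$ respectively.
\item Suppose that $d=2k$ and $B_\alpha=t(\alpha)CA^*_\alpha C^{-1}$. Then $E^u_B=C(E^u_A)^\perp$ and $E^s_B=C(E^s_A)^\perp$. Under $A^*$, the bundle $(E^u_A)^\perp$ is dual to $E^s_A$, and $(E^s_A)^\perp$ is dual to $E^u_A$. By \eqref{det}, each orientation cocycle of $B$ is therefore cohomologous to the corresponding one of $A$ multiplied by $\sgn(t(\alpha_0)^k\det A_{\alpha_0})$.
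\end{itemize}
In both cases, Proposition~\ref{cong} and Lemma~\ref{pastfuture}(C) show that $A$ and $B$ are conjugate exactly under the stated sign conditions. \qed

\subsection{Non-hyperbolic case: end of the proof of Theorem~\ref{MAIN}}

By Lemma~\ref{bundles}, two conjugate random matrices as in Theorem~\ref{MAIN} have the same index, and either both or neither are hyperbolic. The hyperbolic cases are settled by Theorem~\ref{HYP} and Proposition~\ref{signs}, and (c) clearly implies conjugacy. So let $(h_\omega)$ be a conjugacy from $A$ to $B$, and suppose that $\lambda^A_j=\lambda^B_j=0$. We must prove (c).

By Proposition~\ref{clt} and Lemma~\ref{centre}(A), $(S^A_n,S^B_n)/\sqrt n$ converges in law to a centred Gaussian pair $(U,V)$. Both $U$ and $V$ have positive variance. The support of the pair contains $(x_j,x'_j)$ for every $(x,x')\in\mathfrak a$.

\begin{lemma}\label{slope}
There is $c>0$ such that $V=cU$ almost surely.
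\end{lemma}

\begin{proof}
Let $e(\omega)$ be a measurable unit vector in $E^c_A(\omega)$. By Lemma~\ref{bundles}, $h_\omega(e(\omega))$ is a non-zero vector in $E^c_B(\omega)$. Hence
\[ |A^n_\omega e(\omega)|=e^{S^A_n},\qquad \big|h_{\theta^n\omega}(A^n_\omega e(\omega))\big|=|h_\omega(e(\omega))|\,e^{S^B_n}. \]
Let $R(\omega)=\sup\{|x|:|h_\omega(x)|<1\}$ and fix $\delta>0$. On the event $\{S^A_n>\delta\sqrt n,\ S^B_n<-\delta\sqrt n\}$, at least one of $R(\theta^n\omega)$ and $|h_\omega(e(\omega))|$ exceeds $e^{\delta\sqrt n}$. The laws of these variables do not depend on $n$, so the probability of the event tends to zero.

It follows that $(U,V)$ gives no mass to the open quadrant $\{U>0,\ V<0\}$. Its support is a linear subspace that is contained in neither axis and avoids this quadrant. So the support is a line of positive slope.
\end{proof}

Thus $x'_j=cx_j$ for all $(x,x')\in\mathfrak a$. This excludes (G1). In case (G3), the form $cx_j+x_{d+1-j}$ would vanish on $\R^d_0$, so all its $d$ coefficients would be equal. This is impossible, since $d\geq3$ and exactly one or two of the coefficients are non-zero.

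Therefore (G2) holds, and $c=1$. So $B_\alpha=t(\alpha)CA_\alpha C^{-1}$, and
\[ \kappa_j(B^n_\omega)-\kappa_j(A^n_\omega)=\sum_{i=0}^{n-1}\log|t(\alpha_i)|+O(1). \]
Since $V=U$, the left-hand side divided by $\sqrt n$ tends to zero in probability. The summands are i.i.d.\ with finite variance, so their mean and variance must both vanish. Hence $t(\alpha)=\pm1$ almost surely.

In particular $E^c_B=CE^c_A$. If we transport the orientation of this line bundle by $C$, the two central orientation cocycles differ by the factor $t(\alpha_0)$. By Lemma~\ref{bundles} this factor is a coboundary, so $t=1$ almost surely by Lemma~\ref{pastfuture}(C). This proves (c), and completes the proof of Theorem~\ref{MAIN}. \qed

\end{document}
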